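\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SL}{\mathrm{SL}(2,\mathbb{C})}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\Mb}{\overline{M}}

\begin{document}

\title{\bf Creased null twisted geometries\\ and the null vertex amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We extend the null twisted geometries of Speziale and Zhang to null hypersurfaces with creases, and study their dynamics on a flat cell. The null simplicity constraints have two sectors on each link: the null direction either continues across the face or jumps. We reduce the phase space in every sector, the known case being the one without creases. When all links are creased, flatness turns the closure condition into the scattering equations, with the oriented areas as Mandelstam invariants. The solutions restore the shapes and boost angles lost in the reduction. We then define a spin foam vertex for five null tetrahedra, an absolutely convergent integral over five points of the celestial sphere, and prove a large-spin formula with explicit coefficient and controlled remainder. For Lorentzian data the amplitude is a single exponential of the Regge action, times a cosine of the twist angles, divided by the 4-volume.
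\end{abstract}

\section{Introduction}

Many of the boundaries that matter in gravity are null: horizons, light cones, the walls of a causal diamond. In loop quantum gravity on a fixed graph, null boundaries were described by Speziale and Zhang \cite{SZ}, who took the normal in the linear simplicity constraints to be null. They found an Abelian reduced phase space, with one copy of $T^*\mathrm{SO}(2)$ per link, and quantized it with null spin networks labeled by helicities. The shapes of the null polyhedra and the boost angles $\Xi$ drop out as gauge. They suggested that the dynamics could bring these quantities back, and asked which spin foams admit their states as boundary data. In this paper we settle both points for a flat 4-simplex, and extend the analysis to other graphs.

Much has since been learned about null boundaries in connection variables \cite{AS,W1,W2}. In particular, Wieland's discrete model \cite{W1} glues flat or constant-curvature cells along null interfaces by means of spinors. On the spin foam side, Regge asymptotics have been derived for the EPRL vertex \cite{EPRL} with spacelike \cite{Barrett} and timelike \cite{KKS,LH} tetrahedra, and for a causal vertex with spacelike tetrahedra \cite{BCG}. Lightlike tetrahedra have been included in the Barrett--Crane model by Jercher, Oriti and Pithis \cite{JOP}, who computed the relevant kernels in representations without helicity. To our knowledge, no finite vertex with Regge asymptotics was available for null tetrahedra.

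Our starting point is that a spacelike face has \emph{two} null normals. The two polyhedra sharing the face can use the same one, or one each, in which case the hypersurface has a crease. Both possibilities solve the constraints of \cite{SZ}, but only the first was considered there. The boundary of a polytope requires the second.

In the next section we collect the geometry we need. In Sec.~3 we perform the symplectic reduction for an arbitrary distribution of creases. In Sec.~4 we show that flat, fully creased configurations are the solutions of the scattering equations \cite{FR,GM,CHY}, and we recover the shapes. In Sec.~5 we define the vertex amplitude $A_v$, a function of ten helicities $m_{ab}$, and prove our main result. If the helicities are the oriented areas of a null-faced 4-simplex with 4-volume $V$ and action $S_R$, then
\begin{equation}\label{main}
A_v(\Lambda m)=\frac{\pi^2\g^2}{3(1+\g^2)}\,\frac{e^{i\epsilon\Lambda S_R}\cos(\Lambda\tau)}{\Lambda^2\,V}+O(\Lambda^{-3}),\qquad \Lambda\to\infty .
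\end{equation}
Here $\g>0$ is the Immirzi parameter, $\tau$ is a sum of twist angles weighted by the helicities, and the sign $\epsilon$ is fixed by the boundary state. The Appendix contains the Hessian, the relation with the EPRL model, and an independent check of the coefficient. We set $8\pi G=\hbar=1$.

\section{Null polyhedra and null-faced polytopes}

This section recalls results of \cite{SZ,Neiman} in variables suited to our purpose. We write Minkowski vectors as Hermitian $2\times2$ matrices, with $v\cdot v=-\det v$ and $\SL$ acting by $v\mapsto gvg^\dagger$. For two spinors we set $\langle\la\mu\rangle=\det(\la,\mu)$, so that
\begin{equation}
(\la\la^\dagger)\cdot(\mu\mu^\dagger)=-\tfrac12|\langle\la\mu\rangle|^2 .
\end{equation}
The reference null vector is $N=oo^\dagger$, with $o=(1,0)^T$. The points of its null hyperplane and the translations in its little group are
\begin{equation}
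v=\begin{pmatrix}u&\zeta\\ \bar\zeta&0\end{pmatrix},\qquad T(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix},
\end{equation}
and the induced metric is $|d\zeta|^2$. Any spacelike plane in the hyperplane is parallel to the image of $\{u=0\}$ under some $T(x)$, so it has the form $u=2\re(\bar x\zeta)+\text{const}$. We call $x\in\C$ its \emph{slope}. The two null normals of the plane have spinors $o$ and $(x,1)^T$. Upper triangular matrices preserve the hyperplane, and act on slopes by complex affine maps.

Consider a convex polyhedron in the hyperplane, with spacelike faces of areas $A_b$ and slopes $x_b$. Let $\varepsilon_b=\pm$ according to whether the face bounds it from the future or from the past. In the auxiliary Euclidean metric $du^2+|d\zeta|^2$, the outgoing area vectors are $\varepsilon_bA_b(1,-2x_b)$. Hence
\begin{equation}\label{clos0}
\sum_b\varepsilon_bA_b=0,\qquad \sum_b\varepsilon_bA_bx_b=0 .
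\end{equation}
Conversely, by Minkowski's theorem, vectors with distinct directions that span $\R^3$ and sum to zero are the area vectors of a convex polyhedron, unique up to translation. A solution of \eqref{clos0} with distinct, noncollinear slopes therefore determines a null polyhedron. Reversing all the $\varepsilon_b$ reflects it through a point, which preserves its intrinsic geometry.

A convex \emph{null-faced polytope} is a bounded region defined by inequalities $\eta_aN_a\cdot v\ge\text{const}$, where $N_a=\la_a\la_a^\dagger$ and $\eta_a=\pm$ distinguishes future from past facets. Adjacent facets have $N_a\cdot N_b<0$. Moving along $N_a$ inside the facet $a$, we see that its face $ab$ has $\varepsilon=\eta_b$. With affinely parametrized generators, the gravitational action of such a flat region consists only of corner terms \cite{LMPS},
\begin{equation}\label{SR}
S_R=\sum_{(ab)}\eta_a\eta_b\,A_{ab}\ln|N_a\cdot N_b| .
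\end{equation}
This is the null version of the Regge action. By \eqref{clos0}, it does not depend on how the $N_a$ are normalized. We encode the areas in the symmetric quantities
\begin{equation}\label{mgeom}
\g\, m_{ab}=\epsilon\,\eta_a\eta_bA_{ab},\qquad \epsilon=\pm .
\end{equation}

For a 4-simplex, let $p_a\propto\eta_aN_a$ be the gradients of the barycentric coordinates, so that $\sum_ap_a=0$. The edge vectors $e_1,\dots,e_4$ leaving the fifth vertex form the basis dual to $p_1,\dots,p_4$. It follows that $|\det(p_1,\dots,p_4)|=1/(24V)$ and
\[
e_3\wedge e_4=\pm24V\star(p_1\wedge p_2),\qquad e_4=\pm24V\star(p_1\wedge p_2\wedge p_3).
\]
Taking norms and using $p_a^2=0$, we find $\g m_{ab}=-12\epsilon V\,p_a\cdot p_b$, and then
\begin{equation}\label{lengths}
V=\frac{\g^2}{6}\sqrt{-\Delta},\qquad \ell_{abc}^2=\frac{4\g\,|m_{ab}m_{bc}m_{ca}|}{\sqrt{-\Delta}} .
\end{equation}
Here $\ell_{abc}$ is the length of the edge shared by three facets, and, with $m_{aa}=0$,
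\begin{equation}\label{Delta}
\Delta:=\det(m_{ab})_{a,b\le4}=(m_{13}m_{24}-m_{12}m_{34}-m_{14}m_{23})^2-4m_{12}m_{34}m_{14}m_{23}.
\end{equation}
The area and volume formulas are due to Neiman \cite{Neiman}.

\section{Null simplicity constraints and creases}

Let $\Gamma$ be a connected simple graph with $n$ nodes and $L$ links, oriented from $a$ to $b$ when $a<b$. Each link carries a copy of $T^*\SL$, with holonomy $h_{ab}=h_{ba}^{-1}$, traceless fluxes related by $\Pi_{ba}=-h_{ab}^{-1}\Pi_{ab}h_{ab}$, and symplectic potential $\Theta=2\re\,\tr(\Pi_{ab}\,dh_{ab}h_{ab}^{-1})$.

\subsection{The two sectors of a link}

The null simplicity constraints of \cite{SZ} state that each flux is $\g+i$ times an upper triangular matrix with real diagonal. As in that paper we restrict to spacelike faces, for which the diagonal is nonzero. Then
\begin{equation}\label{flux}
\Pi_{ab}=-\frac{\g+i}{2}\,m_{ab}\,T(x_{ab})\,\sigma_3\,T(x_{ab})^{-1},\qquad m_{ab}\in\R\setminus\{0\}.
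\end{equation}
The face has slope $x_{ab}$ and area $\g|m_{ab}|$, and $m_{ab}$ is the helicity.

To impose \eqref{flux} at both ends, write $h_{ab}=T(x_{ab})\,R\,T(x_{ba})^{-1}$. The relation between the two fluxes becomes $m_{ba}\sigma_3=-m_{ab}R^{-1}\sigma_3R$. Thus $R$ either preserves or exchanges the eigenlines of $\sigma_3$, and there are two families of solutions:
\begin{equation}\label{sectors}
\begin{aligned}
&\text{smooth } (\sigma=+): && R=\begin{pmatrix}1/t&0\\0&t\end{pmatrix}, && m_{ba}=-m_{ab},\\
&\text{creased } (\sigma=-): && R=\begin{pmatrix}0&-1/t\\t&0\end{pmatrix}, && m_{ba}=m_{ab},
\end{aligned}
\end{equation}
with $t\in\C\setminus\{0\}$. They lie in different components of the constraint surface, since $m_{ba}/m_{ab}$ is continuous on it. On a smooth link, $h_{ab}$ preserves the direction of $N$. On a creased link, $t=\langle o,h_{ab}o\rangle$ is nonzero, and $h_{ab}$ maps $N$ to the other null normal of the face.

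The solution given in \cite{SZ} is the smooth one. In the twistorial language used there, the constraint $F_2=0$ has two branches at each end of the link. The $\Z_2$ symmetry of the parametrization switches branches at both ends at once, so a relative choice remains, which is $\sigma$.

In both sectors $dR\,R^{-1}=-\sigma_3\,d\ln t$ and $R^{-1}\sigma_3R=\pm\sigma_3$. Since $\tr(\sigma_3T^{-1}dT)=0$, the slopes do not contribute to the potential, and
\begin{equation}\label{xi}
\Theta=m_{ab}\,d\xi_{ab},\qquad \xi:=\g\,\Xi-2\arg t\ \in\T:=\R/4\pi\Z,\qquad \Xi:=\ln|t|^2 .
\end{equation}

\subsection{Symplectic reduction on the graph}

The closure condition $\sum_b\Pi_{ab}=0$ reads
\begin{equation}\label{clos}
\sum_bm_{ab}=0,\qquad \sum_bm_{ab}x_{ab}=0,
\end{equation}
in agreement with \eqref{clos0}. Fix a sign $\sigma$ on each link, and write the first equation as $D_\sigma m=0$, with $m\in\R^L$. The transpose of this signed incidence matrix is $(D_\sigma^T\theta)_{ab}=\theta_a-\sigma_{ab}\theta_b$.

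The constraint surface is parametrized by $m\in\ker D_\sigma$, by arbitrary $(\xi,\Xi)$, and by slopes obeying one linear equation per node. The symplectic form pulls back to $\sum dm\wedge d\xi$. Its null leaves are swept out by varying the slopes, varying $\Xi$ at fixed $\xi$, and shifting $\xi$ by $D_\sigma^T\theta$. The full reduced phase space is therefore
\begin{equation}\label{red}
\mathcal S_\Gamma=\bigsqcup_\sigma\mathcal S_\Gamma^\sigma,\qquad
\mathcal S_\Gamma^\sigma=\{m\in\ker D_\sigma:\ m_{ab}\ne0\}\times\T^L/D_\sigma^T\T^n .
\end{equation}
The equations $\theta_a=\sigma_{ab}\theta_b$ have a line of solutions if every cycle contains an even number of creases, and only the zero solution otherwise. A nonempty sector has dimension $2(L-n+1)$ in the first case and $2(L-n)$ in the second. The sector $\sigma\equiv+$ is the phase space of \cite{SZ}.

\section{Flat null twisted geometries}

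Shapes and boost angles are gauge in every sector. We now impose the condition satisfied on the boundary of a flat cell,
\begin{equation}\label{flat}
h_{ab}=g_a^{-1}g_b,\qquad g_a\in\SL .
\end{equation}
The idea of using flatness to fix the orbits of the simplicity constraints comes from the spacelike case \cite{AnS}; see also \cite{Dona}. In the common frame, the normal of node $a$ has spinor $\la_a=g_ao$, and a link is smooth exactly when $\langle\la_a\la_b\rangle=0$. Without creases all the normals are thus parallel, and they cannot bound a 4-volume. From now on every link is creased, and $m_{ab}$ is symmetric.

\subsection{Closure and the scattering equations}

We claim that the flat solutions of the constraints, up to upper triangular gauge transformations at the nodes, correspond one to one to the solutions of
\begin{equation}\label{SE}
\sum_bm_{ab}=0,\qquad \sum_b\frac{m_{ab}}{z_a-z_b}=0 .
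\end{equation}
The $z_a$ are points of the Riemann sphere, distinct on adjacent nodes and taken up to a common M\"obius map.

Indeed, \eqref{flat} determines the $g_a$ up to a common left factor. Modulo upper triangular matrices on the right, $g_a$ is determined by the direction of $\la_a\propto(z_a,1)^T$. With $z_{ab}:=z_a-z_b$ we can take
\begin{equation}
g_a=\begin{pmatrix}z_a&-1\\1&0\end{pmatrix},\qquad
h_{ab}=\begin{pmatrix}1&0\\z_{ab}&1\end{pmatrix}.
\end{equation}
Comparison with the creased solution \eqref{sectors} gives
\begin{equation}\label{xz}
t_{ab}=z_{ab},\qquad x_{ab}=1/z_{ab},
\end{equation}
so \eqref{clos} becomes \eqref{SE}. This proves the claim.

Equations \eqref{SE} are the scattering equations of massless particles \cite{FR,GM,CHY}, with area closure in place of momentum conservation. Through \eqref{xz}, a solution fixes precisely the variables lost in \eqref{red}. It assigns a convex null polyhedron to the node $a$ whenever $z_a$ and its neighbors are distinct and do not lie on a circle, because the slopes are then distinct and noncollinear. Conversely, every convex null-faced polytope gives a solution on its dual graph, with helicities \eqref{mgeom}. Its face $ab$ is orthogonal to $N_b$, hence has slope $1/z_{ab}$, and \eqref{clos0} applies.

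The solutions are the critical points of the multivalued function
\begin{equation}\label{phi}
\phi:=\sum_{(ab)}m_{ab}\xi_{ab}=2\re\big[(\g+i)W\big],\qquad W:=\sum_{(ab)}m_{ab}\ln z_{ab},
\end{equation}
which is M\"obius invariant by area closure. For the same reason, on the solution given by a polytope we can replace $|z_{ab}|^2$ by $|N_a\cdot N_b|$, and obtain
\begin{equation}\label{onshell}
\phi=\epsilon S_R-\tau,\qquad \tau:=2\sum_{(ab)}m_{ab}\arg z_{ab}.
\end{equation}
The mirror image $z\mapsto\bar z$ has the same $S_R$ and the opposite $\tau$.

\subsection{The 4-simplex}

Take the complete graph on five nodes, with nonzero helicities satisfying area closure and $\Delta\neq0$. Then \eqref{SE} has exactly two solutions $z^\pm$. If $\Delta<0$, they are a null-faced 4-simplex obeying \eqref{mgeom} and its mirror image. If $\Delta>0$, each has its five points on a circle, and defines no polyhedra. The proof uses the familiar spinor-helicity solutions of \cite{FR}.

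Given a solution, set $\la_a=(z_a,1)^T$ and $[ab]:=m_{ab}/z_{ab}$, with $[aa]=0$. By \eqref{SE}, this antisymmetric $5\times5$ matrix satisfies
\begin{equation}\label{mom}
\sum_b[ab]=0,\qquad \sum_b[ab]\,z_b=0 .
\end{equation}
Its rank is even, nonzero and at most three, hence two. So $[ab]=\langle\tilde\la_a\tilde\la_b\rangle$ for some spinors $\tilde\la_a$, and the complex null vectors $k_a=\la_a\tilde\la_a^T$ obey
\begin{equation}\label{gram}
\sum_ak_a=0,\qquad k_a\cdot k_b=-\tfrac12m_{ab}.
\end{equation}
Conversely, null vectors obeying \eqref{gram} factorize in this way, and \eqref{mom} shows that the directions of the $\la_a$ solve \eqref{SE}.

Since $\Delta\ne0$, the vectors $k_1,\dots,k_4$ form a basis with prescribed Gram matrix. Such a basis exists and is unique up to $\mathrm O(4,\C)$, and area closure gives $k_5=-k_1-\dots-k_4$ the right scalar products. The group $\mathrm O(4,\C)$ is generated by transposition and by the maps $k\mapsto gk\tilde g^T$, with $g,\tilde g\in\SL$. There are thus two solutions, the directions $z^+$ of the $\la_a$ and $z^-$ of the $\tilde\la_a$. They are inequivalent, for otherwise all the $k_a$ could be made symmetric and would span at most three dimensions.

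If $\Delta<0$, there is a unique sign $\epsilon$ such that $(-\epsilon m_{ab})_{a,b\le4}$ has signature $(-+++)$. We can then take $k_a=\sqrt\epsilon\,p_a$ with $p_a$ real, so that $z^-=\overline{z^+}$. The $p_a$ span Minkowski space and sum to zero, so they are the barycentric gradients of a simplex, and a common rescaling enforces \eqref{mgeom}. If $\Delta>0$, the signature is $(2,2)$, because a matrix with zero diagonal cannot be definite. This is the signature of the determinant on real matrices, so $\la_a$ and $\tilde\la_a$ can be chosen real. This completes the proof.

For $\Delta<0$ the helicities thus determine the whole geometry. The edge lengths of the five tetrahedra are \eqref{lengths}, so their shapes match, and the boost angles are
\begin{equation}
\Xi_{ab}=\ln|m_{ab}|
\end{equation}
up to boosts at the nodes. In particular, $\epsilon S_R=\g\sum_{a<b}m_{ab}\ln|m_{ab}|$.

\section{Quantization and the null vertex}

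Each sector of \eqref{red} is an open subset of the cotangent bundle of a torus. Quantizing the latter as in \cite{SZ} gives the null spin networks
\begin{equation}
\Psi_m=\prod_{(ab)}\chi_{m_{ab}}(t_{ab}),\qquad \chi_m(t):=e^{im\xi}=|t|^{2i\g m}\big(\bar t/|t|\big)^{2m},
\end{equation}
with $m_{ab}\in\Z/2$ and $D_\sigma m=0$. We now assign an amplitude to the fully creased ones.

\subsection{Definition of the vertex}

The representation $(\g m,m)$ of $\SL$ acts on functions with $f(c\,\omega)=|c|^{-2}\chi_m(c)f(\omega)$. Up to a constant, the solution of the quantum constraints found in \cite{SZ} is $f_m(\omega)=\chi_m(\omega^1)/|\omega^1|^2$. The evaluation functional $f\mapsto f(o)$ is also invariant under $T(x)$. Pairing the two gives the function associated with a creased link,
\begin{equation}\label{wedge}
f_m(h\,o)=\chi_m(t)/|t|^2 .
\end{equation}
We show in Appendix~B that this is the infinite-boost limit of an EPRL wedge amplitude.

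As usual for a vertex, we multiply the ten functions \eqref{wedge} and integrate over flat connections. Here $t_{ab}=\langle\la_a\la_b\rangle$, so the translations $T(x)$ and the global $\SL$ contribute constant volumes, which we drop. With $\la_a=c_a(z_a,1)^T$, the Haar measure reduces to
\[
d^4\la_a=|c_a|^4\,d\ln|c_a|\;d\arg c_a\;d^2z_a,\qquad d^2z:=d\,\re z\;d\,\mathrm{Im}\, z .
\]
The integral over $\arg c_a$ imposes area closure, after which the phase of the integrand is independent of the $c_a$.

The moduli $|c_a|$ are the boosts along the null normals, and we fix them by inserting $\prod_a\delta(\sum_b\Xi_{ab})$. This choice is part of the definition: a different one would change the measure, though not the phase. The conditions are affine in the $\ln|c_a|$, with constant nonzero Jacobian. They imply $\prod_{a<b}|t_{ab}|=1$, so the denominators in \eqref{wedge} cancel and $\prod_a|c_a|^4=\prod_{a<b}|z_{ab}|^{-1}$. Fixing $z_3,z_4,z_5$ by the global symmetry, we arrive at our definition,
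\begin{equation}\label{vertex}
A_v(m):=\int d\mu\,\prod_{a<b}\chi_{m_{ab}}(z_{ab})=\int d\mu\;e^{i\phi},\qquad
d\mu:=\frac{|z_{34}z_{35}z_{45}|^2}{\prod_{a<b}|z_{ab}|}\,d^2z_1\,d^2z_2 .
\end{equation}
This is a Koba--Nielsen integral, like a five-point closed string amplitude, over the space $M_{0,5}$ of five distinct points modulo M\"obius maps. Each $z_a$ appears in four factors of the denominator, so $d\mu$ does not depend on which three points are fixed, or where.

\subsection{Finiteness and large-spin limit}

Let $\Mb_{0,n}$ be the compactification of $M_{0,n}$ by stable curves \cite{Knudsen}. It is a compact complex manifold. Its boundary is a normal crossing divisor, with one component for each splitting of the points into two sets of at least two elements.

We shall prove that $d\mu$ has finite mass, so that $A_v$ converges absolutely and is bounded uniformly in $m$. Furthermore, suppose that $m$ satisfies area closure, that all $m_{ab}\ne0$ and that $\Delta\neq0$. Then for any smooth function $F$ on $\Mb_{0,5}$, and integer $\Lambda\to\infty$,
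\begin{equation}\label{asym}
\int d\mu\;F\,e^{i\Lambda\phi}=\frac{\pi^2}{(1+\g^2)\,\Lambda^2\sqrt{|\Delta|}}\sum_\pm F(z^\pm)\,e^{i\Lambda\phi(z^\pm)}+O(\Lambda^{-3}).
\end{equation}
For $F=1$ and $\Delta<0$ this is \eqref{main}, by \eqref{lengths} and \eqref{onshell}.

Consider first the boundary. After relabeling the nodes, any boundary point lies at $u_1=0$ in the chart $(z_1,\dots,z_5)=(0,u_1u_2,u_2,1,\infty)$, where $u_1,u_2,u_1u_2\ne1$. Area closure implies $m_{12}+m_{13}+m_{23}=m_{45}$, and up to a constant in $W$ we find
\begin{align}
d\mu&=\frac{d^2u_1\,d^2u_2}{|u_1u_2(1-u_1)(1-u_2)(1-u_1u_2)|},\\
W&=m_{12}\ln u_1+m_{45}\ln u_2+m_{23}\ln(1-u_1)\nonumber\\
&\quad+m_{34}\ln(1-u_2)+m_{24}\ln(1-u_1u_2).
\end{align}
The singularity $1/|u_1u_2|$ is locally integrable, and finiteness follows by compactness.

Let $\theta=\arg u_1$. The vector field $\partial_\theta$ is smooth, and so is the function
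\begin{equation}\label{dtheta}
\partial_\theta\phi=2\re\big[(i\g-1)\,u_1\partial_{u_1}W\big]=-2m_{12}+O(|u_1|),
\end{equation}
which does not vanish in a small neighborhood of our boundary point. Let $\rho$ be smooth and compactly supported in that neighborhood. The function $e^{i\Lambda\phi}$ is single valued, so integration by parts along the circles $|u_1|=\text{const}$ gives no boundary term. It also leaves the singular factor untouched:
\begin{equation}\label{parts}
\int\frac{d^2u_1d^2u_2}{|u_1u_2|}\,\rho\,e^{i\Lambda\phi}
=\frac i\Lambda\int\frac{d^2u_1d^2u_2}{|u_1u_2|}\,\partial_\theta\Big(\frac{\rho}{\partial_\theta\phi}\Big)e^{i\Lambda\phi}.
\end{equation}
The new integral has the same form as the old one. Iterating, we see that it decays faster than any power of $\Lambda$.

A finite partition of unity now leaves a smooth integral with compact support in $M_{0,5}$, whose only critical points are $z^\pm$. Let $H=(\partial_a\partial_bW)_{a,b\le2}$. We show in Appendix~A that at both points
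\begin{equation}\label{hess}
|\det H|=\sqrt{|\Delta|}\;\frac{|z_{34}z_{35}z_{45}|^2}{\prod_{a<b}|z_{ab}|}.
\end{equation}
They are thus nondegenerate, and the stationary phase theorem \cite[Thm.~7.7.5]{Hor} gives the Gaussian approximation with an error $O(\Lambda^{-3})$. The quadratic part of $\phi$ is $\re[(\g+i)\,\delta z^TH\,\delta z]$. A complex linear change of variables, with real Jacobian $(1+\g^2)|\det H|$, brings it to $\re(w_1^2+w_2^2)$. Each $w_k$ contributes $\int dx\,dy\,e^{i\Lambda(x^2-y^2)}=\pi/\Lambda$, with no Maslov phase. Finally, the fraction in \eqref{hess} cancels the density of $d\mu$. This proves \eqref{asym}.

Since $F$ is arbitrary, \eqref{asym} also shows that functions of the slopes inserted in the amplitude are evaluated on the classical solutions. The shapes reappear at large spins, although the state $\Psi_m$ carries no label for them.

\subsection{Other graphs}

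The argument extends to nonbipartite graphs with $n\ge5$ nodes. Let $\mathcal M_\Gamma$ be the space of configurations with $z_a\ne z_b$ on links, modulo M\"obius maps. We use the measure $\prod_ad^2z_a\prod_{(ab)}|z_{ab}|^{-2w_{ab}}$, with three points fixed as in \eqref{vertex} and real weights obeying $\sum_bw_{ab}=2$. For a set $I$ of nodes with $2\le|I|\le n-2$, let $w(I)$ and $m(I)$ be the sums of $w_{ab}$ and $m_{ab}$ over the links leaving $I$. Call $I$ \emph{essential} if both $I$ and its complement contain a link.

The amplitude $A_\Gamma=\int d\mu\,e^{i\phi}$ converges absolutely if $w(I)>2$ for every $I$. Suppose in addition that $m(I)\ne0$ for every essential $I$, and that the solutions of \eqref{SE} are nondegenerate. Then they are finite in number, and
\begin{equation}\label{general}
A_\Gamma(\Lambda m)=\Big(\frac{\pi}{\Lambda\sqrt{1+\g^2}}\Big)^{n-3}\sum_{\text{solutions}}\frac{\mu(z)}{|\det H(z)|}\,e^{i\Lambda\phi(z)}+O(\Lambda^{2-n}),
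\end{equation}
where $\mu(z)$ is the density of the measure and $H$ is the Hessian of $W$ in the $n-3$ free points. A polytope with these areas contributes with the phase \eqref{onshell}. The other solutions need not be polytopes.

To prove this, let $u_I=0$ be a local equation for the boundary component of $\Mb_{0,n}$ labeled by $I$. Scaling the differences within $I$ by $u_I$ shows that the density behaves as $|u_I|^{w(I)-4}$, and $W$ as $-\frac12m(I)\ln u_I$. This gives convergence. It also shows that \eqref{parts} can be applied in a neighborhood $U$ of the essential components.

It remains to see that the rest of the integral has compact support in a manifold on which the integrand is smooth. As $\Gamma$ is not bipartite, every configuration has three distinct points, so the M\"obius action is free. It is also proper. A divergent sequence of M\"obius maps has a subsequence sending everything outside one point to a single point, and if it related two convergent sequences of configurations it would two-color $\Gamma$. Hence $\mathcal M_\Gamma$ is a manifold.

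Away from the essential components, each double point of a stable curve has exactly one side containing no link. Contracting these sides defines a holomorphic map to $\mathcal M_\Gamma$, extending the identity of $M_{0,n}$. This map is proper: given links $ab$ in $I$ and $cd$ in its complement, the function $z_{ac}z_{bd}/(z_{ab}z_{cd})$ is continuous on $\mathcal M_\Gamma$ and diverges at $u_I=0$. Choose a smooth, compactly supported cutoff on $\mathcal M_\Gamma$ equal to one near the image of the complement of $U$, a compact set containing all the solutions. By properness the cutoff extends smoothly to $\Mb_{0,n}$. The part of the integral it removes is negligible by \eqref{parts}, and stationary phase on the part it keeps gives \eqref{general}.

\section{Discussion}

Our first result is the complete reduction \eqref{red} for spacelike faces. The phase space of \cite{SZ} is one of its sectors, and the others describe null hypersurfaces with creases. The second result is that flatness restores the shapes and boost angles in the fully creased sector, through the scattering equations. This confirms, for a flat cell, the expectation expressed in \cite{SZ}.

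The third result is the vertex \eqref{vertex} and its asymptotics. Formula \eqref{main} resembles the Ponzano--Regge formula for the $6j$ symbol: it depends only on the spins, and its coefficient is a power of the volume. However, the Regge action appears in a single exponential. For spacelike tetrahedra this is achieved by modifying the EPRL vertex \cite{Engle,BCG}. Here the two saddle points are mirror images with equal action, and the opposite exponential belongs to a different boundary state, since $A_v(-m)=\overline{A_v(m)}$.

Several questions remain. We have imposed flatness, and have not derived it from the secondary constraints of the continuum theory \cite{AS}. The measure rests on our choice of boost gauge. Helicities with $\Delta>0$ are not suppressed, and we have not analyzed the caustic $\Delta=0$. Finally, null-faced 4-simplices alone cannot tile spacetime \cite{Neiman}, so a state sum will need other cells, or vertices that mix null and spacelike tetrahedra.

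\appendix
\section*{Appendix}

\section{The Hessian}

Determinants of this type are known from gravitational scattering amplitudes \cite{Hodges,CHY}. We give a direct derivation of \eqref{hess}. Let $K_{ab}=[ab]/z_{ab}$, so that $H_{12}=K_{12}$ and $H_{aa}=-\sum_{b\ne a}K_{ab}$, and let $q_a=z_{a4}z_{a5}$. By \eqref{mom},
\[
\sum_{b\ne a}K_{ab}(q_a-q_b)=\sum_b[ab]\,(z_a+z_b-z_4-z_5)=0 .
\]
Since $q_4=q_5=0$, we get $H_{11}=-(K_{12}q_2+K_{13}q_3)/q_1$ and $H_{22}=-(K_{12}q_1+K_{23}q_3)/q_2$. Therefore
\begin{align*}
\det H&=\frac{q_3\,Y}{q_1q_2\,z_{12}z_{13}z_{23}},\\
Y&:=[12][13]z_{23}q_1+[12][23]z_{13}q_2+[13][23]z_{12}q_3 .
\end{align*}
Define $P=z_{14}z_{23}[12][34]$ and $Q=z_{12}z_{34}[14][23]$. Equation \eqref{mom} gives
\[
z_{45}[34]=[13]z_{15}+[23]z_{25},\qquad z_{45}[14]=-[12]z_{25}-[13]z_{35}.
\]
Together with the Pl\"ucker identity $z_{12}z_{34}+z_{14}z_{23}=z_{13}z_{24}$, these relations imply $Y=z_{45}(P-Q)$. As $\prod_{a<b}z_{ab}=z_{12}z_{13}z_{23}\,q_1q_2q_3\,z_{45}$, we obtain
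\[
\det H=(P-Q)\,\frac{(z_{34}z_{35}z_{45})^2}{\prod_{a<b}z_{ab}} .
\]
Now $PQ=m_{12}m_{34}m_{14}m_{23}$. Multiplying the Pl\"ucker identities for $z_{ab}$ and $[ab]$ gives $P+Q=m_{13}m_{24}-m_{12}m_{34}-m_{14}m_{23}$. Hence $(P-Q)^2=\Delta$ by \eqref{Delta}, which proves \eqref{hess}.

\section{Infinite-boost limit of the EPRL wedge}

Let $m=j>0$; the case $m<0$ follows by complex conjugation. The invariant scalar product is $(f,f')=\int d^2w\,\overline{f(1,w)}\,f'(1,w)$. The EPRL coherent states, which span the lowest spin $j$, are
\[
F_\zeta(\omega)=(\omega^\dagger\zeta)^{2j}\,\|\omega\|^{-2-2j+2i\g j}.
\]
Let $\iota=(0,1)^T$, and let $B_r=\mathrm{diag}(e^{-r/2},e^{r/2})$ be a boost along $N$. By invariance of the scalar product,
\[
e^{2r(1-i\g j)}\big(F_o,\;F_\iota\circ B_rhB_r^{-1}\big)=\int d^2w\;\kappa_r(w)\,G_r\big(h(1,w)^T\big),
\]
where
\[
\kappa_r(w)=\frac{e^{2r}}{(1+e^{2r}|w|^2)^{1+j+i\g j}},\qquad
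G_r(\omega)=\frac{(\bar\omega^1)^{2j}}{(e^{-2r}|\omega^0|^2+|\omega^1|^2)^{1+j-i\g j}} .
\]
The kernel $\kappa_r$ concentrates at $w=0$, with constant $L^1$ norm and integral $\pi/(j+i\g j)$. If $t=\langle o,ho\rangle\neq0$, the second factor tends to $f_j(h(1,w)^T)$ uniformly near $w=0$. Elsewhere we use $|\kappa_r|\le e^{-2jr}|w|^{-2-2j}$, and the fact that the integral of $|G_r|$ over unit spinors is $O(r)$, to bound the contribution by $O(re^{-2jr})$. Thus
\[
\lim_{r\to\infty}e^{2r(1-i\g j)}\big(F_o,\;F_\iota\circ B_rhB_r^{-1}\big)=\frac{\pi}{j(1+i\g)}\,f_j(h\,o).
\]
The phases $e^{2i\g mr}$ removed in the limit cancel in the product over links, by area closure. This is a statement about the integrand; we do not claim a limit of the integrated EPRL vertex.

\section{An exactly solvable family}

Let $m_{13}=m_{23}=\alpha$, $m_{14}=m_{24}=\beta$ and $m_{12}=2\delta$, with $\delta\in\Z/2$. Closure fixes the other helicities, and $\Delta=16\,\delta(\alpha+\delta)(\beta+\delta)(\alpha+\beta+\delta)$.

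For a pair $\mathbf a=(a|a')$ with $a-a'\in\Z$, write $z^{\mathbf a}=z^a\bar z^{a'}$ and $\mathbf\Gamma(\mathbf a)=i^{a-a'}\Gamma(a)/\Gamma(1-a')$. Neretin's extension \cite{Neretin} of the Dotsenko--Fateev--Aomoto integral states that, in the domain of convergence,
\begin{multline*}
\int z_{12}^{2\mathbf c}\prod_{k=1,2}z_k^{\mathbf a-\mathbf 1}(1-z_k)^{\mathbf b-\mathbf 1}\,d^2z_k\\
=\pm2\pi^2\,\frac{\mathbf\Gamma(\mathbf a)\,\mathbf\Gamma(\mathbf b)\,\mathbf\Gamma(\mathbf a+\mathbf c)\,\mathbf\Gamma(\mathbf b+\mathbf c)\,\mathbf\Gamma(2\mathbf c)}{\mathbf\Gamma(\mathbf a+\mathbf b+\mathbf c)\,\mathbf\Gamma(\mathbf a+\mathbf b+2\mathbf c)\,\mathbf\Gamma(\mathbf c)} .
\end{multline*}
Denote by $\{s,m\}$ the pair $(s+(i\g-1)m\,|\,s+(i\g+1)m)$, and set $E_s(m)=|\mathbf\Gamma(\{s,m\})|$. With $(z_3,z_4,z_5)=(0,1,\infty)$, the vertex is this integral for $\mathbf a=\{\frac12,\alpha\}$, $\mathbf b=\{\frac12,\beta\}$ and $\mathbf c=\{-\frac14,\delta\}$. Since $E_{1/2}=1$,
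\[
|A_v|=2\pi^2\,\frac{E_{1/4}(\alpha+\delta)\,E_{1/4}(\beta+\delta)\,E_{-1/2}(2\delta)}{E_{3/4}(\alpha+\beta+\delta)\,E_{-1/4}(\delta)} .
\]
Stirling's formula gives $E_s(m)\sim(\sqrt{1+\g^2}\,|m|)^{2s-1}$, and so $|A_v|\sim2\pi^2/\big((1+\g^2)\sqrt{|\Delta|}\big)$. This agrees with \eqref{asym}, because here the two saddle points are exchanged by $z_1\leftrightarrow z_2$ and have equal phases.

\end{document}
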